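\documentclass[12pt, oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Local solubility of diagonal curves]{Diagonal curves are locally soluble as often as predicted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k \ge 2$ and $n \ge 3$, we find an asymptotic formula for the number of $n$-tuples of integral binary linear forms of bounded height that can be made simultaneously into $k$th powers over every completion of $\Q$. This proves the Loughran--Smeets conjecture, with an explicit leading constant, for a family containing every smooth complete intersection curve in $\PP^{n-1}$ cut out by diagonal equations of degree $k$. In particular, we count the everywhere locally soluble intersections of two diagonal quadrics in $\PP^3$.
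\end{abstract}

\maketitle

\section{Introduction}
Suppose $\pi: Y \to \PP^d$ is a dominant morphism of smooth projective varieties over $\Q$ with geometrically integral generic fiber. Generalizing work of Serre \cite{Ser90}, Loughran and Smeets \cite{LS16} showed that the proportion of points of height at most $B$ with an everywhere locally soluble fiber is $O\big((\log B)^{-\Delta(\pi)}\big)$. Here $\Delta(\pi)$ is the sum of $1 - \delta_D$ over the prime divisors $D$ of $\PP^d$, and $\delta_D$ is the proportion of Galois elements fixing some multiplicity one geometric component of the fiber over $D$. They conjectured that this bound is sharp, and Loughran, Rome, and Sofos \cite{LRS} refined the prediction as follows.

\begin{conj}
\label{conj:main}
Suppose that some smooth fiber of $\pi$ is everywhere locally soluble, and that the fiber over each prime divisor has a component of multiplicity one. Then, possibly after removing a thin set, the number of points of $\PP^d(\Q)$ of naive height at most $B$ with an everywhere locally soluble fiber is asymptotic to $cB^{d+1}(\log B)^{-\Delta(\pi)}$ for some $c > 0$.
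\end{conj}

When $\Delta(\pi) > 0$, this is known only for special families. It was proved for diagonal conics in \cite{LRS}, and for the plane curves $aX^k + bY^k + cZ^k = 0$ by Koymans, Paterson, Santens, and Shute \cite{KPSS}. Chan, Koymans, and Rome \cite{CKR} proved it for products of conics with monomial coefficients. In these families, the degenerate fibers lie over coordinate hyperplanes, so the integers whose prime factors decide solubility vary independently. There are also results over toric bases \cite{MSSW} and for families defined by forms in sufficiently many variables \cite{DLS, Sof26}.

We consider diagonal curves in a projective space of any dimension. Fix $k \ge 2$ and $n \ge 3$. Given a tuple $\vv = (v_1, \dots, v_n)$ of vectors $v_i = (a_i, b_i)$, take $C_{\vv}$ to be the curve in $\PP^{n-1}$ found by eliminating $x$ and $y$ from
\[a_i x + b_i y = X_i^k \qquad (1 \le i \le n).\]
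We write $\Delta_{ij} = \det(v_i, v_j)$ and $\Delta(\vv) = \prod_{i<j}\Delta_{ij}$. If $\Delta(\vv) \ne 0$, then $C_\vv$ is a smooth complete intersection of $n-2$ diagonal hypersurfaces of degree $k$, and all such curves arise this way. They are also known as generalized Fermat curves. For $n \ge 4$ they vary in moduli, and the $\Delta_{ij}$ are tied together by the Pl\"ucker relations.

Take $N(B)$ to be the number of $\vv \in \Z^{2n} \cap [-B, B]^{2n}$ for which $\Delta(\vv) \ne 0$ and $C_\vv$ is everywhere locally soluble. Take $\sigma_p$ to be the measure of the set of $\vv \in \Z_p^{2n}$ with $C_\vv(\Q_p) \neq \emptyset$, and take $\sigma_\infty$ to be the volume of the set of $\vv \in [-1, 1]^{2n}$ with $C_\vv(\mathbb{R}) \ne \emptyset$. Finally, set
\[r = \binom{n}{2}, \qquad \delta = \frac{1}{\varphi(k)} \sum_{a \in (\Z/k\Z)^{\times}} \frac{1}{\gcd(k, a-1)}.\]

\begin{thm}
\label{thm:main}
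For all $k \ge 2$ and $n \ge 3$, we have
\[N(B) \sim \frac{\gcd(k, 2)^{\,r - n + 1}}{\Gamma(\delta)^r} \cdot \sigma_\infty \prod_p \frac{\sigma_p}{(1 - 1/p)^{r(1-\delta)}} \cdot \frac{B^{2n}}{(2\log B)^{r(1 - \delta)}}.\]
The product, taken in increasing order of $p$, converges to a positive number.
\end{thm}

Scaling $\vv$ does not change $C_\vv$, so these curves form a family over $\PP^{2n-1}$. Over the generic point of the quadric $\Delta_{ij} = 0$, we have $v_j = \lambda v_i$, and the components of the fiber correspond to the $k$th roots of $\lambda$. Each of these $r$ quadrics thus has $\delta_D = \delta$. By M\"obius inversion, Theorem \ref{thm:main} proves Conjecture \ref{conj:main} for this family. The constant has the shape proposed in \cite{LRS}, with one gamma factor for each divisor and with the power of $\gcd(k,2)$ in the role of the order of the subordinate Brauer group.

For even $k$, real solubility means that the $v_i$ lie in a half plane, so $\sigma_\infty = n2^{n+1}$. The first case with moduli is then the following.

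\begin{cor}
For intersections of two diagonal quadrics in $\PP^3$, where $k = 2$ and $n = 4$, we have
\[N(B) \sim \frac{128}{\pi^3}\prod_p \frac{\sigma_p}{(1 - 1/p)^3} \cdot \frac{B^8}{(\log B)^3}.\]
\end{cor}

The reason these curves can be counted is that, apart from a few primes, their local solubility is a condition on pairs. Join two vectors $v, w \in \Z^2$ by an edge if $w$ is a $k$th power times $v$ modulo $\det(v, w)$. Then we are counting cliques of size $n$ in a sparse graph. By the counting lemma of Conlon, Fox, and Zhao \cite{CFZ}, the main task is to count the edges between two arbitrary dense sets of vertices. For odd $k$, the graph turns out to be quasirandom. For even $k$, quadratic reciprocity splits it into two quasirandom halves.

As in \cite{HB93, FI10, KPSS}, we detect $k$th powers with characters. Those of small conductor are handled by a dispersion argument for the determinant, of the kind used in \cite{FI98, BHB12, HBL17}. Those of large conductor need another idea. For a prime $t$ and a matrix $\gamma$ of determinant $t$, the substitution
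\[(v, w) \mapsto (\gamma^{-1}v,\, t\gamma^{-1}w)\]
preserves the determinant and multiplies the ratio of the two vectors by $t$. Averaging over $t$ and applying Cauchy--Schwarz, in the spirit of K\'atai's orthogonality criterion \cite{Kat86}, eliminates the ratio and leaves a function of the determinant alone.

We obtain no rate of convergence in Theorem \ref{thm:main}, and we make no claim about how many of these curves have a rational point. Conjecture \ref{conj:main} remains open for general families.

\section{Reduction to graph theory}
Throughout, we write $L = \log B$, and $\E$ denotes an average over a finite set. Implied constants depend only on $k$ and $n$ unless we say otherwise. We take $z$ to be a parameter that is large in terms of $k$ and $n$. The parameter $B$ is always large in terms of $z$ and of the pieces defined below.

Take $g(p) = 1/\gcd(k, p-1)$, the proportion of $k$th powers in $\mathbb{F}_p^\times$. Its average over the primes is $\delta$. We define
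\[\rho = \frac{(2L)^{\delta - 1}}{\Gamma(\delta)} \prod_{p \le z}\left(1 - \frac1p\right)^{\delta - 1} \prod_{p > z}\left(1 + \frac{g(p)}{p}\right)\left(1 - \frac1p\right)^{\delta}.\]
By Mertens' theorem for progressions, the last product tends to $1$ as $z \to \infty$, and $\rho \asymp (\log z/L)^{1 - \delta}$.

We call $v \in \Z^2$ \emph{primitive} if no prime $p > z$ divides it. If $v$ is primitive, and if $m$ is a divisor of $\det(v, w)$ with no prime factor up to $z$, there is a unique $\lambda = \lambda(v, w)$ mod $m$ with $w \equiv \lambda v \ (m)$.

\begin{lem}
\label{lem:local}
Suppose $p > z$ and $p^2 \nmid \Delta(\vv)$. Then $C_\vv(\Q_p)$ is empty if and only if, for some $i < j$, we have $v_j \equiv \lambda v_i \ (p)$ with $\lambda$ not a $k$th power mod $p$.
\end{lem}
\begin{proof}
At most one $\Delta_{ij}$ is divisible by $p$, and all the $v_i$ are nonzero mod $p$. Suppose $v_j \equiv \lambda v_i$, and take a point whose coordinates $X_l \in \Z_p$ are not all divisible by $p$. Two of the vectors are independent mod $p$, so $(x, y)$ lies in $\Z_p^2$ and is nonzero mod $p$. If $p$ divided $X_i$, it would divide $X_j$, and $p^k$ would divide $\Delta_{ij}$. So $\lambda \equiv (X_j/X_i)^k$.

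Conversely, discard $v_j$ if it is a $k$th power times $v_i$ mod $p$. The remaining vectors define a smooth, geometrically integral curve over $\mathbb{F}_p$ of bounded degree. By the Weil bound, it has a point with no zero coordinate. For any lift of the corresponding $(x, y)$, all $n$ values $a_lx + b_ly$ are $k$th powers in $\Z_p^\times$.
\end{proof}

In particular,
\begin{equation}
\label{eq:sigma}
\sigma_p = 1 - r(1 - g(p))/p + O(p^{-2}).
\end{equation}
The family is smooth and proper where $\Delta(\vv) \ne 0$, so solubility over any completion is locally constant there. Taking all $a_i = 1$ gives curves with a rational point, so every local density is positive. This proves the last sentence of Theorem \ref{thm:main}.

\begin{defn*}
Take $W$ to be a multiple of $k$ whose prime divisors are exactly the primes up to $z$. A \emph{piece} consists of $n$ squares $U_i \subseteq [-1, 1]^2$ and $n$ classes in $(\Z/W\Z)^2$. We view it as a subset of
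\[\Omega = [-1, 1]^{2n} \times \prod_{p \le z} \Z_p^{2n}.\]
We take $V_i$ to be the set of integer points of $BU_i$ in the $i$th class.

A piece is a \emph{cell} if, on its closure and at each place $p \le z$ or $p = \infty$,
\begin{itemize}
\item the curve $C_\vv$ is soluble, and
\item each $\Delta_{ij}$ and each $b_i$ is nonzero, with constant square class and, for finite $p$, constant valuation.
\end{itemize}
\end{defn*}

\begin{defn*}
Given a cell and $(v, w) \in V_i \times V_j$ with $i < j$, write $\det(v, w) = \Delta_0 m$, where $m$ is the largest positive divisor prime to $W$. The integer $\Delta_0$ depends only on the cell and on $i, j$. Take $G(v, w) = 1$ if $v$ and $w$ are primitive, $m$ is squarefree, and $\lambda(v, w)$ is a $k$th power mod $m$. Otherwise, take $G(v, w) = 0$.
\end{defn*}

For $v = (a, b)$ with $b \ne 0$, take $\kappa(v)$ to be the Jacobi symbol $\leg{a}{b'}$, where $b'$ is the largest positive divisor of $b$ prime to $W$. This vanishes exactly when $v$ is not primitive. The next lemma is a form of the cocycle relation for Kubota's symbol \cite{Kub66}.

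\begin{lem}
\label{lem:kubota}
Suppose $k$ is even. For each cell, there are signs $\epsilon_1, \dots, \epsilon_n$ so that, for all primitive $v \in V_i$ and $w \in V_j$ with $i < j$,
\[\leg{\lambda(v, w)}{m} = \epsilon_i\epsilon_j\,\kappa(v)\kappa(w).\]
\end{lem}
\begin{proof}
Take pairwise independent $u_1, u_2, u_3 \in \Z^2$, and write $D_{ij} = \det(u_i, u_j)$, so
\begin{equation}
\label{eq:three}
D_{23}u_1 + D_{31}u_2 + D_{12}u_3 = 0.
\end{equation}
Take $[u_1, u_2, u_3]_p$ to be $1$ if $D_{23}Y_1^2 + D_{31}Y_2^2 + D_{12}Y_3^2$ is isotropic over $\Q_p$ and $-1$ otherwise. If $p$ is odd and divides no $u_i$, we claim that
\begin{equation}
\label{eq:conic}
[u_1, u_2, u_3]_p = \prod_{i < j,\ p \mid D_{ij}} \leg{\lambda_{ij}}{p}^{\operatorname{ord}_p D_{ij}}, \qquad\text{where } u_j \equiv \lambda_{ij}u_i \ (p).
\end{equation}
By \eqref{eq:three}, the two smallest valuations are equal. So we may suppose that $D_{23}$ and $D_{31}$ have valuation $e$ and that $D_{12}$ has valuation $e + e'$. If $e > 0$, then $\lambda_{12}\lambda_{23} = \lambda_{13}$. Hence both sides of \eqref{eq:conic} are $1$ when $e' = 0$. When $e' > 0$, the two sides are the $e'$th powers of the Legendre symbols of $-D_{23}/D_{31}$ and of $\lambda_{12}$, and these residues agree by \eqref{eq:three}.

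Apply \eqref{eq:conic} to $((1, 0), v, w)$ for all $p > z$. Hilbert reciprocity shows that $\kappa(v)\kappa(w)\leg{\lambda}{m}$ is the product of the symbols at the remaining places. On a cell, this is a constant $s_{ij}$.

Next, apply it to primitive $(v_i, v_j, v_l)$. The curve $C_\vv$ maps to their conic by taking $(k/2)$th powers, so the symbols at the remaining places are $1$. Then $s_{ij}s_{jl}s_{il} = 1$, and we can take $\epsilon_1 = 1$ and $\epsilon_j = s_{1j}$.
\end{proof}

We define a model for $G$ on $V_i \times V_j$ by
\[\widetilde{G}(v, w) = \begin{cases} \rho & \text{if } k \text{ is odd,} \\ \rho\,\big(1 + \epsilon_i\epsilon_j\kappa(v)\kappa(w)\big) & \text{if } k \text{ is even.}\end{cases}\]
A proportion $O(1/z)$ of $V_i$ is not primitive. Further, $\kappa$ has mean $o(1)$ on $V_i$, since $b'$ is a square for only $o(B)$ values of $b$ and the P\'olya--Vinogradov inequality applies to the sum over $a$ otherwise. For even $k$ and primitive vectors, the product of the $\widetilde G(v_i, v_j)$ is $(2\rho)^r$ if the $\epsilon_i\kappa(v_i)$ all agree and is zero if not. So, for every $k$,
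\begin{equation}
\label{eq:model}
\E \prod_{i < j} \widetilde{G}(v_i, v_j) = \left(\gcd(k, 2)^{r - n + 1} + O(1/z)\right)\rho^r.
\end{equation}

The heart of this paper is the following comparison, which we prove in Section \ref{sec:quasi}.

\begin{thm}
\label{thm:cut}
For any cell, any $i < j$, and any functions $\alpha: V_i \to [-1, 1]$ and $\beta: V_j \to [-1, 1]$, we have
\[\E\, \alpha(v)\beta(w)\big(G(v, w) - \widetilde{G}(v, w)\big) \ll \rho z^{-1/2}.\]
\end{thm}

In the rest of this section, we use it to count the soluble curves in a cell.

\begin{prop}
\label{prop:cell}
Given $\epsilon > 0$, suppose $z$ is sufficiently large in terms of $\epsilon$. Then, for any cell and all large $B$, the proportion of $\vv \in V_1 \times \dots \times V_n$ with $C_\vv$ everywhere locally soluble is within $\epsilon\rho^r$ of $\gcd(k, 2)^{r-n+1}\rho^r$. For any piece, the proportion with $\Delta(\vv) \ne 0$ and $C_\vv$ everywhere locally soluble is $O(\rho^r)$.
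\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\epsilon$ and $z$. Partition $\Omega$ into pieces using squares of side $1/l$ and the modulus $W = (k\prod_{p \le z}p)^l$. Outside a closed set of measure zero, all the data in the definition of a cell are locally constant. So, as $l \to \infty$, the total measure of the cells tends to $\sigma_\infty\prod_{p \le z}\sigma_p$, and the total measure of the other pieces that meet the soluble locus tends to zero. Fixing a large $l$, Proposition \ref{prop:cell} gives
\[N(B) = \left(\gcd(k, 2)^{r - n + 1} + O(\epsilon)\right) \rho^r B^{2n}\, \sigma_\infty \prod_{p \le z}\sigma_p\]
for large $B$. Insert the definition of $\rho$, and let $\epsilon \to 0$ and $z \to \infty$ using \eqref{eq:sigma}.
\end{proof}

\subsection{Removing square factors}
We will use the following bound several times. For any integer $q$,
\begin{equation}
\label{eq:detcount}
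\#\big\{v, w \in \Z^2 \cap [-B, B]^2 : \det(v, w) = q\big\} \ll B^2\log B.
\end{equation}
To see this, write a nonzero $v$ as $fv_0$, where $v_0$ has coprime entries. There are $O(B/|v_0|)$ choices of $w$, and the sum of this over $v_0$ is $O(B^2/f)$.

Call $\vv$ \emph{unobstructed} if $\Delta(\vv) \ne 0$ and no prime $p > z$ with $p^2 \nmid \Delta(\vv)$ gives the obstruction of Lemma \ref{lem:local}.

\begin{lem}
\label{lem:sieve}
In any piece, the proportion of $\vv \in \prod_i V_i$ that are unobstructed is $O(\rho^r)$. The proportion that are unobstructed and have $p^2 \mid \Delta(\vv)$ for some $p > z$ is $O(\rho^r/z)$.
\end{lem}
\begin{proof}
For each $p > z$, an unobstructed tuple avoids a proportion $r(1 - g(p))/p + O(p^{-2})$ of the classes mod $p^2$. An upper bound sieve \cite[Lemma 6.3]{IK}, applied with the primes up to a small power of $B$, gives the first claim. The condition $p^2 \mid \Delta(\vv)$ has density $O(p^{-2})$. For $z < p \le L^{2r}$, we impose it and sieve by the other primes to get $O(\rho^r/p^2)$.

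It is now enough to show that a proportion $O(L^{1 - 2r})$ of all tuples with $\Delta(\vv) \ne 0$ in $[-B, B]^{2n}$ have $p^2 \mid \Delta(\vv)$ for some $p > L^{2r}$. If $p^2$ divides one $\Delta_{ij}$, this follows from \eqref{eq:detcount}. It is also clear if $p$ divides one of the vectors. Otherwise, $p$ divides $\Delta_{ij}$ and another determinant involving some $v_l$ with $l \ne i, j$. Given all the vectors but $v_l$, there are $O(L)$ choices of $p$, and then $O(B^2/p + B)$ choices of $v_l$.
\end{proof}

\subsection{Counting cliques}
The \emph{blow-up} of the complete graph on $\{1, \dots, n\}$ has two copies of each vertex, with both copies of $i$ joined to both copies of $j$ whenever $i \ne j$. Given functions $\nu$ on the sets $V_i \times V_j$ and a subgraph $\mathcal{H}$ of the blow-up, we write $\E\prod_{\mathcal H}\nu$ for the average of the product of $\nu$ over the edges of $\mathcal H$. In this average, the copies of $i$ range independently over $V_i$.

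\begin{thm}[{\cite[Theorem 2.17]{CFZ}}]
\label{thm:cfz}
Consider a sequence of finite sets $V_1, \dots, V_n$ and functions $\nu, f, \tilde f$ on each $V_i \times V_j$ with $i<j$, satisfying $0 \le f \le \nu$ and $0 \le \tilde f \le 1$. Suppose that $\E\prod_{\mathcal H}\nu \to 1$ for every subgraph $\mathcal H$ of the blow-up. Suppose also that $\E\,\alpha(v)\beta(w)(f - \tilde f)(v,w) \to 0$ on each $V_i \times V_j$, uniformly over indicator functions $\alpha, \beta$. Then
\[\E\prod_{i<j} f(v_i, v_j) - \E\prod_{i<j}\tilde f(v_i, v_j) \to 0.\]
\end{thm}

We build the majorant from a smooth sieve weight, following \cite[Appendix D]{GT10}.

\begin{lem}
\label{lem:majorant}
For any cell, there is a function $\nu_0 \ge G$ and a number $\rho_0 \ll \rho$ so that $\E\prod_{\mathcal H}\nu_0 = \rho_0^{\,e} + O(\rho^e/z)$ for every subgraph $\mathcal H$ of the blow-up with $e$ edges.
\end{lem}
\begin{proof}
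Call $p > z$ bad for $(v, w)$ if $v, w$ are nonzero mod $p$ and $w \equiv \lambda v$ with $\lambda$ not a $k$th power. This has probability $\beta_p = (1 - g(p))/p + O(p^{-2})$. Take $R = B^{1/(100r)}$, and fix a smooth real function $F$ supported on $[-1, 1]$ with $F(0) = 1$. Set
\[\nu_0(v, w) = \bigg(\sum_{d} \mu(d) F\left(\frac{\log d}{\log R}\right)\bigg)^2,\]
with the sum over products of primes that are bad for $(v, w)$. If $G(v, w) = 1$, there are no bad primes, so $\nu_0 \ge G$.

Expand $\E\prod_{\mathcal H}\nu_0$. There are at most $R^{8r}$ terms, each given by congruences to a modulus of size at most $R^{8r}$ prime to $W$. With total error $O(B^{-1/2})$, we may then treat the vertices as uniform and independent modulo each $p > z$.

Write $F(x) = \int \phi(\tau)e^{-(1 + i\tau)x}\,d\tau$ with $\phi$ a Schwartz function. Each edge gets two variables $\tau, \tau'$, and we put
\[\theta_p = 1 - \big(1 - p^{-(1 + i\tau)/\log R}\big)\big(1 - p^{-(1 + i\tau')/\log R}\big).\]
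Our average becomes the integral of an Euler product. Its factor at $p$ is the mean of the product of $1 - \theta_p\mathbf{1}_{p \text{ bad}}$ over the edges. A prime is bad for two given edges with probability $O(p^{-2})$. So the Euler product is $1 + O(1/z)$ times the product over the edges of
\[Z(\tau, \tau') = \prod_{p > z}(1 - \beta_p\theta_p).\]

Take $T = 2 + |\tau| + |\tau'|$. We have $\theta_p = 1 + O(T\log p/\log R)$ for $p \le R^{1/T}$, and $|\theta_p| \le 3p^{-1/\log R}$ for all $p$. Mertens' theorem then gives
\[Z(\tau, \tau') \ll T^4(\log z/\log R)^{1 - \delta} \ll T^4\rho.\]
The lemma follows with $\rho_0 = \iint \phi(\tau)\phi(\tau')Z(\tau, \tau')\,d\tau\,d\tau'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
The second claim follows from Lemma \ref{lem:sieve}. On a cell, the indicator of local solubility and the product $\prod_{i<j}G(v_i, v_j)$ are both supported on unobstructed tuples. By Lemma \ref{lem:local}, they agree unless $p^2 \mid \Delta(\vv)$ for some $p > z$. Their averages thus differ by $O(\rho^r/z)$.

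Suppose the first claim fails. Then it fails along a sequence of cells with $z \to \infty$ and with $B$ growing as quickly as we like. Since $\nu_0 \ge G$, Theorem \ref{thm:cut} gives $\rho_0 \gg \rho$. Choose a constant $c \ge 2$ with $\rho_0 \le c\rho$. Then Theorem \ref{thm:cfz} applies to
\[\nu = \nu_0/\rho_0, \qquad f = G/(c\rho), \qquad \tilde f = \widetilde G/(c\rho).\]
Together with \eqref{eq:model}, this gives a contradiction.
\end{proof}

\section{Quasirandomness results}
\label{sec:quasi}
We now prove Theorem \ref{thm:cut}. Fix a cell and a pair $i < j$, and hence the integer $\Delta_0$. For any $v, w \in \Z^2$, we write $m = \det(v, w)/\Delta_0$. We call $m$ \emph{admissible} if it is a positive squarefree integer, prime to $W$ and at most $2B^2$. In this section, constants in bounds that save a power of $L$ may depend on the cell and on that power.

Take $h_0$ to be the indicator of the squarefree positive integers prime to $W$. We extend $g$ multiplicatively to these integers and, from now on, set it to zero elsewhere. For admissible $m$, take $\Psi(m)$ to be the group of characters $\psi$ mod $m$ with $\psi^k$ principal. It has order $1/g(m)$. For primitive $v \in V_i$ and $w \in V_j$ with $m$ admissible, we have
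\[G(v, w) = g(m)\sum_{\psi \in \Psi(m)} \psi(\lambda).\]

\begin{defn*}
Take $D = B^{1/2}$. Given $\psi \in \Psi(m)$, write $m = m_1m_2m_3$, where the three factors collect the primes at which $\psi$ has order one, order two, and order at least three. We call $\psi$ \emph{small} if its conductor $m_2m_3$ is at most $D$. We call it \emph{generic} if it is not small and, in the case that $k$ is even, we also have $m_1m_3 > D$.

Take $\mathcal{T}$ to be the set of primes in $(L^{20}, 2L^{20}]$. For $t, t' \in \mathcal T$, define
\[h_{t, t'}(m) = g(m)\sum_{\psi \text{ generic}} \overline{\psi}(t)\psi(t').\]
For primitive $v$ and any $w$, define
\[H(v, w) = g(m)\sum_{\psi \text{ small}}\psi^*(\lambda), \qquad H_0(v, w) = h_0(m), \qquad H_{t, t'}(v, w) = h_{t, t'}(m),\]
where $\psi^*$ is the primitive character inducing $\psi$. These functions are taken to be zero unless $m$ is admissible. They are real and bounded by $1$.
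\end{defn*}

Everything will follow from one dispersion estimate. Take $B_1 = BL^{12}$.

\begin{prop}
\label{prop:disp}
\hfill
\begin{enumerate}
\item Suppose $K$ and $K'$ are each either $\rho^{-1}H$ or $H_0$. Then, averaging over primitive $v, v' \in V_i$,
\[\E_{v, v'}\Big|\E_{w \in V_j} K(v, w)K'(v', w) - 1\Big| \ll 1/z.\]
\item Suppose $t \ne t'$, and take $Y$ to be the set of integer points of $[-B_1, B_1]^2$ in some class mod $W$. Then, for any $C > 0$, summing over primitive $v, v' \in [-B_1, B_1]^2$,
\[\sum_{v, v'}\Big|\sum_{w \in Y} H_{t, t'}(v, w)H_{t, t'}(v', w)\Big| \ll B^6L^{-C}.\]
\end{enumerate}
\end{prop}

The second part will be used to discard the generic characters.

\begin{prop}
\label{prop:generic}
Suppose $\alpha$ and $\beta$ take values in $[-1, 1]$ and are supported on the primitive vectors of $V_i$ and $V_j$. Then, summing over pairs with $m$ admissible,
\[\Sigma := \sum_{v, w}\alpha(v)\beta(w)\, g(m)\sum_{\psi \text{ generic}}\psi(\lambda(v, w)) \ll B^4L^{-3/2}.\]
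\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
At a cost of $O(\rho/z)$, we may suppose $\alpha$ and $\beta$ are supported on primitive vectors. By Proposition \ref{prop:generic}, the generic characters contribute $o(\rho)$ to the average of $\alpha\beta G$.

If $k$ is odd, what remains of $G$ is $H$. If $k$ is even, the characters with $m_1m_3 \le D$ are the products of $\leg{\cdot}{m}$ with the small characters. None of these is small, as $m > D^2$ on the cell. By Lemma \ref{lem:kubota}, what remains of $G$ is then $(1 + \epsilon_i\epsilon_j\kappa(v)\kappa(w))H$. We can absorb $\kappa$ into $\alpha$ and $\beta$, so in both cases we only need to show that $\E\,\alpha\beta(H - \rho) \ll \rho z^{-1/2}$.

By Cauchy--Schwarz in $w$ and the first part of Proposition \ref{prop:disp},
\[\big|\E\,\alpha\beta(H - \rho H_0)\big|^2 \le \E_{v, v'}\big|\E_w (H - \rho H_0)(v, w)\,(H - \rho H_0)(v', w)\big| \ll \rho^2/z.\]
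Finally, $1 - H_0(v, w)$ lies between $0$ and $1 - H_0(v, w)H_0(v', w)$, so it has mean $O(1/z)$.
\end{proof}

\subsection{The generic characters}
\begin{proof}[Proof of Proposition \ref{prop:generic}]
Take $t \in \mathcal T$. Each primitive $v$ lies in exactly one sublattice of $\Z^2$ of index $t$. For each such sublattice with a basis of vectors of length at most $L\sqrt t$, choose a matrix $\gamma$ of determinant $t$ whose columns are such a basis. Call the set of these matrices $\Gamma_t$.

Any other sublattice of index $t$ has a nonzero vector of length $O(\sqrt t/L)$, and this vector determines it. So there are $O(t/L^2)$ of these, and together they contain $O(B^2/L^2)$ of the $v$. There are also just $O(B^4/t)$ pairs with $t \mid m$.

For any other pair, take $\gamma \in \Gamma_t$ with $v \in \gamma\Z^2$, and set
\[\tilde v = \gamma^{-1}v, \qquad \tilde w = t\gamma^{-1}w.\]
These are integer vectors, $\tilde v$ is primitive, and
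\[\det(\tilde v, \tilde w) = \det(v, w), \qquad \lambda(\tilde v, \tilde w) \equiv t\lambda(v, w) \ (m).\]
Extend $\beta$ by zero to $\Q^2$, and define
\[F_t(\tilde v, \tilde w) = \sum_{\gamma \in \Gamma_t}\alpha(\gamma\tilde v)\beta(\gamma\tilde w/t).\]
Since $\psi(t) = 0$ when $t \mid m$, we find
\begin{equation}
\label{eq:hecke}
\Sigma = \sum_{\tilde v, \tilde w} g(m)\sum_{\psi \text{ generic}}\psi(\lambda(\tilde v, \tilde w))\,\overline\psi(t)F_t(\tilde v, \tilde w) + O(B^4L^{-2}).
\end{equation}

Every $F_t$ is supported on the set where $\tilde v$ is primitive, $|\tilde v| \ll BL^{-9}$, and $|\tilde w| \ll BL^{11}$. This set has $O(B^4L^4)$ elements and does not depend on $t$.

We claim that $F_t \ll L^4$ when $t \nmid m$. If $\gamma$ contributes to $F_t(\tilde v, \tilde w)$, then the columns of $t\gamma^{-1}$ have length $O(L\sqrt t)$ and form a basis for the unique sublattice of index $t$ containing $\tilde w$. A lattice with such a basis has $O(L^2)$ vectors of this length, and the claim follows.

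Now average \eqref{eq:hecke} over $t \in \mathcal T$ and apply Cauchy--Schwarz in $(\tilde v, \tilde w, \psi)$ with the weight $g(m)$. This removes $\psi(\lambda(\tilde v, \tilde w))$, leaving
\[|\Sigma|^2 \ll B^8L^{-4} + B^4L^4\cdot\E_{t, t' \in \mathcal T}\sum_{\tilde v, \tilde w}F_t(\tilde v, \tilde w)F_{t'}(\tilde v, \tilde w)H_{t, t'}(\tilde v, \tilde w).\]
The terms with $t = t'$ contribute $O(B^8L^{16}/|\mathcal T|)$, which is $O(B^8L^{-3})$.

For $t \ne t'$, the function $F_tF_{t'}$ is a sum of $O(L^{40})$ products $\alpha'(\tilde v)\beta'(\tilde w)$ with $|\alpha'|, |\beta'| \le 1$. Cauchy--Schwarz in $\tilde w$ and the second part of Proposition \ref{prop:disp} show that the sum of each such product against $H_{t, t'}$ is $O(B_1B^3L^{-C/2})$. Taking $C$ large gives the result.
\end{proof}

\subsection{Sums in one variable}
We collect the estimates needed for Proposition \ref{prop:disp}. For distinct $t, t' \in \mathcal T$, take $g_{t, t'}$ to be the multiplicative function supported on the squarefree integers prime to $W$ with
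\[g_{t, t'}(p) = g(p)\sum_{\psi \in \Psi(p),\ \operatorname{ord}\psi \ge 3}\overline\psi(t)\psi(t').\]

\begin{lem}
\label{lem:sw}
Fix $C > 0$. Take $\chi$ to be a Dirichlet character of modulus at most $B^6$ and conductor at most $L^C$. Suppose either that $h = g_{t, t'}$, or that $h \in \{g, h_0\}$ and the conductor of $\chi$ does not divide $k$. Then, for $B^{1/5} \le x \le B^3$,
\[\sum_{u \le x}h(u)\chi(u) \ll xL^{-C}.\]
\end{lem}
\begin{proof}
We use the Siegel--Walfisz theorem for a fixed number field \cite{Gol70}. It states that, for any $A$, a nontrivial Hecke character of finite order whose conductor has norm at most $(\log x)^A$ sums to $O_A(x(\log x)^{-A})$ over the primes of norm at most $x$. We claim that
\begin{equation}
\label{eq:primes}
\sum_{p \le x'}h(p)\chi(p) \ll x'L^{-C-1} \qquad\text{for } x' \ge e^{\sqrt L}.
\end{equation}
We may ignore the $O(L)$ primes dividing $Wtt'$ or the modulus. On the other primes, $g(p)$ is a fixed linear combination of characters mod $k$. This gives the claim for $g$ and $h_0$.

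For $l \mid k$ with $l \ge 3$, the characters mod $p$ of order exactly $l$ are the $l$th power residue symbols at the degree one primes $\mathfrak p$ of $\Q(\mu_l)$ over $p$. So, up to $O(\sqrt{x'})$, the sum for $g_{t, t'}$ is a combination of sums of the Hecke characters
\[\mathfrak p \mapsto \chi'(N\mathfrak p)\leg{t'/t}{\mathfrak p}_l,\]
where $\chi'$ is the product of $\chi$ with a character mod $k$. Their conductors have norm $L^{O(1)}$. If one were trivial, then $\Q(\mu_l, \sqrt[l]{t'/t})$ would be abelian over $\Q$. But its real subfield $\Q(\sqrt[l]{t'/t})$ has degree $l \ge 3$ and is not normal. This proves \eqref{eq:primes}.

Now write $u = u_0p$, with $p$ the largest prime factor of $u$. By the usual bound for smooth numbers, $O(xL^{-C})$ integers $u \le x$ have $p \le e^{\sqrt L}$. For the rest, we apply \eqref{eq:primes} for each $u_0$ and sum over $u_0$.
\end{proof}

\begin{lem}
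\label{lem:swgeneric}
Fix $C > 0$, and suppose $t \ne t'$ and $f \le L^C$. Take $\chi$ to have conductor at most $L^C$, with modulus a multiple of $f$ that is at most $B^3$. Then, for any interval $J \subseteq (0, 2B^2/f]$,
\[\sum_{u \in J}h_{t, t'}(fu)\chi(u) \ll B^2L^{-C}.\]
\end{lem}
\begin{proof}
Open the sum over $\psi$ and fix its component mod $f$, in at most $f$ ways. Write $u = u_1u_2u_3$ according to the orders of the other components. The summand becomes a constant of size at most one times
\[g(u_1)\cdot g(u_2)\leg{tt'}{u_2}\cdot g_{t, t'}(u_3)\cdot\chi(u_1u_2u_3).\]
Here the $u_l$ are prime to each other and to $tt'$, and $u_2 = 1$ if $k$ is odd. With two of them fixed, the conditions that $u \in J$ and that $\psi$ is generic restrict the third to an interval.

If $u_3 > B^{1/5}$, we apply Lemma \ref{lem:sw} to the sum over $u_3$. Otherwise, since $\psi$ is generic, $k$ is even and $u_1, u_2 > B^{1/5}$. The conductors of $\chi$ and $\chi\cdot\leg{tt'}{\cdot}$ cannot both divide $k$, so we can apply the lemma to the sum over $u_1$ or to the sum over $u_2$. In each case, we absorb the coprimality conditions into the modulus. Summing trivially over the other two variables loses a factor $O(L^2)$, which we recover by enlarging $C$ in Lemma \ref{lem:sw}.
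\end{proof}

For a nonzero integer $q$, take $\Theta = \prod_{p \mid q,\ p > z}(1 + 1/p)$. We write $\Err$ for any quantity that is $O\big(\Theta^{O(1)}(\Theta - 1 + 1/z)\big)$, with constants independent of the cell.

\begin{lem}
\label{lem:mean}
Fix $C > 0$. Suppose $0 < |q| \le 2B^2$, and take $M = q_0W$ with $q_0 \mid q$ and $q_0 \le L^C$. Take $a$ prime to $M$, and take $J \subseteq [B^2L^{-C}, 2B^2]$ to be an interval of length at least $B^2L^{-C}$. Then, with $(h, \rho_h)$ equal to $(g, \rho)$ or $(h_0, 1)$,
\[\sum_{\substack{u \in J,\ (u, q) = 1 \\ u \equiv a \, (M)}}h(u) = \frac{\rho_h|J|}{M}(1 + \Err).\]
\end{lem}
\begin{proof}
Expand in characters mod $M$. By Lemma \ref{lem:sw}, only those of conductor dividing $k$ matter. So, with negligible error, the sum is $\varphi(k)/\varphi(M)$ times the same sum with the congruence taken mod $k$.

First ignore the condition $(u, q) = 1$. For a character $\chi$ mod $k$, the Selberg--Delange theorem \cite[Theorem II.5.2]{Ten} expands $\sum_{u \le x}h(u)\chi(u)$ to any order in the functions $x(\log x)^{\delta_\chi - 1 - l}$ with $l \ge 0$, where $\delta_\chi$ is the mean of $h(p)\chi(p)$. As $h(p) > 0$ for $p > z$, the real part of $\delta_\chi$ is strictly largest for the principal character. Taking differences, the sum over $J$ in a class mod $k$ is
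\[\frac{\varphi(W)}{W\varphi(k)}\rho_h|J|\,(1 + O(1/z)).\]
The same formula holds for the intervals $J/s$ with $s \le e^{\sqrt L}$.

To impose $(u, q) = 1$, we convolve with the multiplicative function that takes the value $(-h(p))^l$ at $p^l$ for $p \mid q$ and vanishes at other prime powers. Its arguments $s > e^{\sqrt L}$ are negligible by Rankin's trick with exponent $1/\log L$. The others multiply the main term by $1 + \Err$. Finally, $\varphi(M)/M = (1 + \Err)\varphi(W)/W$.
\end{proof}

We also need the large sieve inequality \cite[Theorem 7.13]{IK}, which states that
\begin{equation}
\label{eq:ls}
\sum_{d \le Q}\frac{d}{\varphi(d)}\sum_{\chi \text{ primitive mod } d}\Big|\sum_{u \le U}c_u\chi(u)\Big|^2 \le (Q^2 + U)\sum_{u \le U}|c_u|^2.
\end{equation}

\begin{lem}
\label{lem:fourth}
Take $P(\chi) = \sum_{u \le U}c_u\chi(u)$ and $P'(\chi) = \sum_{u \le U'}c'_u\chi(u)$, where $|c_u|, |c'_u| \le 1$ and $B^{3/2} \le U, U' \le 2B^2$. Then, for $1 \le R \le B^{1/2}$,
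\[\sum_{q \le 2B_1^2}\frac{1}{\varphi(q)}\sum_{\substack{\chi \bmod q \\ \operatorname{cond}\chi > R}}|P(\chi)P'(\chi)|^2 \ll \frac{(UU')^2L^4}{R}.\]
\end{lem}
\begin{proof}
Write $q = ds$, where $d$ is the conductor, and use $\varphi(q) \ge \varphi(d)\varphi(s)$. For fixed $s$, the product $PP'$ is a sum of length $UU'$ in the primitive character, with coefficients bounded by the divisor function. By \eqref{eq:ls}, a range $Q < d \le 2Q$ contributes $O\big((Q + UU'/Q)UU'L^3/\varphi(s)\big)$. Now sum over dyadic $Q$ and over $s$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:disp}}
We prove both parts together. Dropping the normalization by $\rho$, each of our kernels has the form
\[K(v, w) = h(m)\sum_{d \mid m,\ d \le D_K}\ \sum_{\psi}\psi(\lambda).\]
Here $\psi$ runs over the primitive characters mod $d$ of order dividing $k$, and $(h, D_K)$ is $(g, D)$, $(h_0, 1)$, or $(h_{t, t'}, 1)$. We use primed letters for the corresponding objects for $K'(v', w)$. Take $Y = V_j$ in the first part, and consider
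\[\mathcal C(v, v') = \sum_{w \in Y}K(v, w)K'(v', w).\]
Fix $C \ge 3$. We call an error in $\mathcal C$ \emph{acceptable} if its absolute values sum to $O(B^6L^{-C})$ over primitive $v, v' \in [-B_1, B_1]^2$. We will choose parameters $y$, $R_1$, $R_2$ in this order, each a large power of $L$ in terms of $C$ and the previous ones.

\medskip\noindent\textbf{Changing variables.}
Take $q = \det(v, v')$, so that
\begin{equation}
\label{eq:w}
qw = \Delta_0(mv' - m'v).
\end{equation}
By \eqref{eq:detcount}, the pairs with $|q| \le B^2/y$ are acceptable, and we discard them.

Suppose $m$ and $m'$ are admissible. Modulo the part of $q$ prime to $W$, we have $v' \equiv \theta v$ for some unit $\theta$, and \eqref{eq:w} gives $m' \equiv \theta m$. So $m$ and $m'$ have the same greatest common divisor $f$ with $q$. Write
\[m = fu, \qquad m' = fu', \qquad |q| = q_0q_1, \qquad M = q_0W,\]
where $q_0$ is the largest divisor of $q$ composed of primes dividing $Wf$. Then $q_0$ determines $f$, and $uu'$ is prime to $qW$.

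We claim that the triples $(v, v', w)$ with $q_0 > y$ are acceptable. For such a triple, $q$ has a divisor $s > \sqrt y$ that is either composed of primes dividing $W$, or is prime to $W$ and has $\operatorname{rad}(s) \mid \det(v, w)$. By \eqref{eq:detcount}, there are $O(B_1^4L/s)$ pairs with $s \mid q$. In the second case, each has $O(B_1^2/\operatorname{rad}(s) + B_1)$ choices of $w$. The sum of $s^{-1/2}$ over the first kind of $s$ converges, as does the sum of $s^{-1/2}/\operatorname{rad}(s)$ over all $s$. So there are $O(B_1^6Ly^{-1/4})$ such triples, proving the claim.

Now fix $q_0 \le y$, and take any $u, u'$ prime to $qW$. The vector $w$ defined by \eqref{eq:w} is integral and lies in the given class mod $W$ if and only if
\begin{itemize}
\item $u' \equiv \theta u \ (q_1)$, and
\item $(u, u')$ lies in a certain set $\mathcal R$ of pairs of classes $(a, a')$ prime to $M$.
\end{itemize}
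Furthermore, $(a, a')$ determines $w$ mod $f$.

Partition $(0, 2B^2]$ into $\lceil y^2 \rceil$ equal intervals. If $(m, m')$ is confined to a product $I \times I'$ of two of them, then $w$ is confined to a region of diameter $O(B_1/y)$. We keep only the products whose region lies inside the square defining $Y$. This loses $O(B_1^2/y)$ vectors $w$ for each pair $v, v'$, which is acceptable. Write $J = I/f$ and $J' = I'/f$.

Finally, factor each character as $\psi_0\psi$, where $\psi_0$ has conductor $d_0 \mid f$ and $\psi$ now has conductor $d \mid u$. The value $\psi_0(\lambda)$ is determined by $(a, a')$. By \eqref{eq:w}, we have $\lambda \equiv -\Delta_0fu'/q \ (d)$, so
\[\psi(\lambda) = \epsilon_\psi\,\psi(u'), \qquad\text{and similarly}\qquad \psi'(\lambda') = \epsilon'_{\psi'}\,\psi'(u).\]
The roots of unity $\epsilon_\psi$ and $\epsilon'_{\psi'}$ depend only on the characters, $q$, and $f$.

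Up to an acceptable error, we have now written $\mathcal C(v, v')$ as a combination, with coefficients of size at most one, of sums
\[S = \sum_{\substack{u \in J,\ u' \in J',\ (uu', q_1) = 1 \\ (u, u') \equiv (a, a') \, (M) \\ u' \equiv \theta u \, (q_1)}}h(fu)h'(fu')\sum_{\substack{\psi, \psi' \\ d \mid u,\ d' \mid u'}}\epsilon_\psi\epsilon'_{\psi'}\,\psi(u')\psi'(u).\]
The conductors $d \le D_K/d_0$ and $d' \le D_{K'}/d_0'$ are squarefree and prime to $qW$. The data $(q_0, a, a', I, I', \psi_0, \psi_0')$ come from a list of length $y^{O(1)}$ that is independent of $v, v'$. For fixed data, $S$ depends on $v, v'$ only through $q$ and $\theta$ mod $q_1$.

Each such $(q, \theta)$ comes from at most $y^{O(1)}$ pairs $v, v'$. Indeed, the rows of the matrix with columns $v, v'$ are independent vectors of the lattice $\{(x, x') : x' \equiv \theta x \ (q_1)\}$. If this lattice has two independent vectors in $[-B_1, B_1]^2$, it has $O(B_1^2/q_1)$ points there, and $q_1 \ge B^2/y^2$.

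Detecting the congruences with characters $\chi$ mod $q_1$ and $\xi, \xi'$ mod $M$, we get
\begin{equation}
\label{eq:S}
S = \frac{1}{\varphi(q_1)\varphi(M)^2}\sum_{\chi, \xi, \xi'}\chi(\theta)\overline\xi(a)\overline{\xi'}(a')\sum_{\psi, \psi'}\epsilon_\psi\epsilon'_{\psi'}\,PP',
\end{equation}
where
\[P = \sum_{u \in J,\ d \mid u}h(fu)\,\chi\xi\psi'(u), \qquad P' = \sum_{u' \in J',\ d' \mid u'}h'(fu')\,\overline\chi\xi'\psi(u').\]
There are at most $k^{\omega(d)}$ characters $\psi$ of conductor $d$, so $\sum_\psi 1/d \ll L^k$.

\medskip\noindent\textbf{Characters $\chi$ of large conductor.}
Take $S_1$ to be the part of \eqref{eq:S} where $\chi$ has conductor greater than $R_1$. For fixed $\xi, \xi', \psi, \psi'$, Lemma \ref{lem:fourth} applies to $P$ and $\overline{P'}$ with $U = 2B^2/d$ and $U' = 2B^2/d'$. By orthogonality in $\theta$ and Minkowski's inequality in $\xi, \xi', \psi, \psi'$,
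\[\sum_{q, \theta}|S_1|^2 \ll B^8L^{4k + 4}/R_1.\]
There are $O(B_1^4)$ pairs $(q, \theta)$, so $\sum_{q, \theta}|S_1| \ll B^6L^{O(1)}R_1^{-1/2}$. For large $R_1$, this is acceptable even after losing a factor $y^{O(1)}$.

\medskip\noindent\textbf{Characters $\chi$ of small conductor.}
At most $R_1^2$ characters $\chi$ remain, and we bound their terms for each pair $v, v'$ separately. Fix $\chi, \xi, \xi', \psi'$. As $D^2 \le B^2/d'$, the inequality \eqref{eq:ls} gives $\sum_\psi|P'|^2 \ll (B^2/d')^2$. Since $P \ll B^2/d$, it follows that
\[\sum_{\psi'}\ \sum_{\psi :\, d > R_2}|PP'| \ll \sum_{\psi'}\frac{B^4}{d'}\bigg(\sum_{d > R_2}\frac{k^{\omega(d)}}{d^2}\bigg)^{1/2} \ll B^4L^kR_2^{-1/3}.\]
For large $R_2$, these terms are acceptable. By symmetry, so are those with $d' > R_2$.

In the terms that are left, the characters $\chi\xi\psi'$ and $\overline\chi\xi'\psi$ have conductor at most a fixed power of $L$. In the second part of the proposition, we have $d = d' = 1$, and Lemma \ref{lem:swgeneric} saves any power of $L$ in $P$. This finishes the proof of that part.

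In the first part, $h$ is multiplicative. By Lemma \ref{lem:sw}, we save any power of $L$ in $P$ unless the conductor of $\chi\xi\psi'$ divides $k$. The moduli $q_1$, $M$, and $d'$ are pairwise coprime and $k \mid M$, so this forces $\chi$ to be principal and $d'$ to be $1$. The same argument for $P'$ forces $d = 1$.

\medskip\noindent\textbf{The main term.}
We keep all the terms of \eqref{eq:S} with $\chi$ principal and $d = d' = 1$. On the cell, $m/B^2$ and $m'/B^2$ are bounded below, so Lemma \ref{lem:mean} applies. It shows that these terms sum to
\begin{equation}
\label{eq:mainterm}
h(f)h'(f)\,\rho_h\rho_{h'}\,\frac{|J||J'|}{M^2q_1}\,(1 + \Err).
\end{equation}

The vectors $w$ in the given class mod $W$ with $f \mid \det(v, w)$ have density $1/(W^2f)$ in the plane. The linear map $w \mapsto (u, u')$ takes them onto a set of density at least $|\mathcal R|/(M^2q_1)$. If $f = 1$, this is an equality, since $m$ and $m'$ are prime to $W$ on the whole class. So the sum of $|J||J'|/(M^2q_1)$ over $(a, a', I, I')$ is at most $(1 + o(1))|V_j|/f$, with equality for $f = 1$.

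When $f = 1$, the characters $\psi_0, \psi_0'$ are trivial and the coefficient of $S$ is $1$. In general, there are at most $1/(h(f)h'(f))$ choices of these characters. The sum of $1/f$ over the possible $f > 1$ is at most $\Theta - 1$. Adding the terms \eqref{eq:mainterm}, we conclude that, up to an acceptable error,
\[\mathcal C(v, v') = \rho_h\rho_{h'}|V_j|\,(1 + \Err).\]
The pairs for which the term $f = 1$ was discarded are few enough to be absorbed into that error. As $C \ge 3$, acceptable errors are $o(\rho^2B^6)$.

It remains to average $\Err$. Fix a primitive $v$ and a squarefree $s$ prime to $W$. The proportion of $v' \in V_i$ with $s \mid q$ is $1/s + O(1/B)$, with this last constant depending on the cell. So, for any fixed positive integer $c$, the mean of $\Theta^c - 1$ over pairs with $q \ne 0$ is
\[\ll \sum_{\substack{s > 1 \text{ squarefree} \\ (s, W) = 1}}\frac{2^{c\,\omega(s)}}{s^2} + o(1) \ll \frac1z.\]
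Then $\Err$ has mean $O(1/z)$. This proves the first part of Proposition \ref{prop:disp}, and with it Theorems \ref{thm:cut} and \ref{thm:main}. \qed

\end{document}
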